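\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\mult}{mult}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title{A numerical criterion for the stability of syzygy bundles}
\author{Claude}
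\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In this paper we give a numerical criterion, with constants depending only on the dimension, for the syzygy bundle of a polarized manifold to be stable. We also determine, to within a factor of two, the multiple of the canonical class that such a criterion must involve.

Let $X$ be a smooth complex projective variety of dimension $n$. A globally generated line bundle $L$ on $X$ has a \textit{syzygy bundle} $M_L$, defined by the exact sequence
\[ 0 \lra M_L \lra H^0(L)\otimes \OO_X \lra L \lra 0. \]
On a curve of genus $g\ge 1$ there is a numerical test for its stability: it suffices that $\deg L\ge 2g+1$ \cite{EL}. Ein, Lazarsfeld and Mustopa \cite{ELM} proved that on a surface $M_{dA+P}$ is stable when $A$ is ample and $d\gg0$. Their conjecture that the same holds in every dimension was established by Rekuski \cite{Rek}, with a bound on $d$ that depends on invariants of the variety at hand. More precise results are available for special classes, among them $K3$ surfaces \cite{Cam}, abelian varieties \cite{CL}, hyperk\"ahler varieties \cite{JR}, and many varieties of Picard number one (\cite{Coa}, \cite{JR}, \cite{Sar}). Sarkar \cite{Sar} showed that some positivity is needed even when the Picard number is one.

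The first problem posed in \cite{ELM} asks for an effective statement, and it is suggested there that this should concern adjoint bundles $K_X+B+N$, with $B$ suitably positive and $N$ nef. By analogy with Fujita's conjecture, one would hope that $B=dA$ works for every ample $A$ once $d$ exceeds a function of $n$. We will see that this is false in every dimension $n\ge3$, but that it becomes true when $K_X$ is replaced by a multiple of size about $n/\log n$.

For $n\ge2$ put
\[ \gamma_n \ = \ \frac{1}{1-n^{-1/(n-1)}} . \]
Thus $\gamma_2=2$, $\gamma_3\approx2.37$, $\gamma_4\approx 2.70$, and $\gamma_n\sim n/\log n$. One has $2<\gamma_n<n$ for $n\ge 3$. Given an integer $c>\gamma_n$, set
\[ m(n,c) \ = \ n^3\cdot\max\Big\{\,200,\ \frac{6c\gamma_n}{c-\gamma_n}\,\Big\}. \]

\begin{theoremalpha}\label{ThmA}
Assume that $n\ge2$, and fix an integer $c>\gamma_n$. Let $L$ be an ample line bundle on $X$ such that $L-cK_X$ is nef and
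\[ \big(L^{\dim Y}\cdot Y\big)\ \ge\ m(n,c)^{\dim Y} \]
for every irreducible subvariety $Y\subseteq X$. Then $L$ is globally generated, and $M_L$ is slope stable with respect to $L$.
\end{theoremalpha}

\noi No very ample divisor, Hilbert polynomial or regularity bound enters the hypotheses. In dimensions $2$, $3$ and $4$ one can take $c=3$.

If $A$ is ample then $K_X+(n+1)A$ is nef by Mori's theorem. Moreover $m(n,2n)\le100n^4$. So the theorem implies:

\begin{corollaryalpha}\label{CorB}
Assume that $n\ge2$. Let $A$ be an ample divisor and $N$ a nef divisor on $X$. Then $M_L$ is $L$-stable in each of the following cases:
\begin{enumerate}
\item[(i)] $L=cK_X+dA+N$, where $c>\gamma_n$ and $d\ge m(n,c)+c(n+1)$;
\item[(ii)] $K_X$ is ample, and $L=dK_X$ with $d\ge100n^4$;
\item[(iii)] $-K_X$ is nef, and $L=dA+N$ with $d\ge100n^4$.
\end{enumerate}
\end{corollaryalpha}

We have not tried to optimize $m(n,c)$. The condition on $c$, however, is close to the truth.

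\begin{propositionalpha}\label{PropC}
Let $c$ be an integer with $1\le c<\gamma_n/2$; for instance $c=1$ and $n\ge3$. Then for every $d\ge2$ there exist a smooth projective $n$-fold $X$ and an ample divisor $A$ on $X$ such that $L=cK_X+dA$ is very ample, but $M_L$ is not $L$-semistable.
\end{propositionalpha}

\noi Our results do not decide what happens when $\gamma_n/2\le c\le\gamma_n$. In particular the cases $c=1,2$ on surfaces remain open.

The number $\gamma_n$ arises as follows. Let $D$ be an effective divisor, and write $t=(L^{n-1}\cdot D)/(L^n)$. Comparing $M_L$ with its subsheaf $M_{L-D}$, one finds that stability forces $D$ to impose more than $t\cdot\rk M_L$ conditions on $|L|$. For small $t$, asymptotic Riemann--Roch predicts about $nt\cdot\rk M_L$ conditions, so there is a factor of $n$ to spare. The difficulty is to make this uniform in $X$ and in $D$, which may be reducible and non-reduced. To do so we pass to characteristic $p$, and embed the direct image under the $q$-th power Frobenius of roughly $q(1-\frac1c)L$ into a sum of $q^n$ copies of $L$, by a map that is an isomorphism at the generic points of $D$. Letting $q\to\infty$ then bounds the number of conditions from below by a difference of volumes. The price is a factor $(1-\frac1c)^{n-1}$, and the inequality $c>\gamma_n$ says exactly that $n(1-\frac1c)^{n-1}>1$.

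Comparing a Frobenius direct image with a free sheaf of the same rank is a familiar device from Hilbert--Kunz theory \cite{Mon}, and the use of Seshadri constants to generate such direct images is due to Musta\c{t}\u{a} and Schwede \cite{MS}. The required bounds on Seshadri constants come from the methods of Ein, K\"uchle and Lazarsfeld \cite{EKL}.

Theorem \ref{ThmA} is proved in Section 1. Section 2 contains the examples of Proposition \ref{PropC}, together with a few questions.

\section{Proof of the Main Theorem}

Throughout this section $X$, $L$ and $c$ are as in Theorem \ref{ThmA}, and $m=m(n,c)$. Note that $c\ge3$. Since
\[ L-K_X \ = \ \big(1-\tfrac1c\big)L+\tfrac1c\big(L-cK_X\big), \]
the divisor $L-K_X$ is ample, and it has degree at least $(2m/3)^r>\binom{n+1}{2}^r$ on every subvariety of dimension $r\ge1$. Therefore $L$ is globally generated by the theorem of Angehrn and Siu \cite{AS}.

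It is convenient to normalize degrees so that $L$ has degree one. For a divisor or a torsion-free sheaf $G$ we put
\[ \deg G \ = \ \frac{c_1(G)\cdot L^{n-1}}{L^n}, \]
and slopes are computed using this degree. We also write
\[ v=\frac{L^n}{n!},\qquad \lambda=\frac{h^0(L)-1}{v},\qquad \delta=\frac{2n^3}{m},\qquad \rho=1-\frac1c-\delta . \]
By the choice of $m$ one has $\delta\le\frac1{100}$ and $3\delta\le\frac1{\gamma_n}-\frac1c$. The second inequality gives $\rho\ge n^{-1/(n-1)}+2\delta$, and so
\begin{equation}\label{rho}
\rho>\tfrac12 \qquad\text{and}\qquad n^{1/(n-1)}\cdot\rho\ >\ 1+2\delta .
\end{equation}

The argument rests on three lemmas. The first provides points at which the Seshadri constant $\eps(L;x)$ is large, and it serves as input for the other two.

\begin{lemma}\label{Seshadri.Lemma}
Every prime divisor on $X$ contains a point $x$ with $\eps(L;x)\ge n/\delta$.
\end{lemma}

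\noi The second says that a divisor imposes many conditions on $|L|$. As usual, $a_+=\max(a,0)$.

\begin{lemma}\label{Lower.Lemma}
If $D$ is an effective divisor of degree $t$, then
\[ h^0(L)-h^0(L-D)\ \ge\ \big(\rho^n-(\rho-t)_+^n\big)\cdot v . \]
\end{lemma}

\noi The third bounds the number of sections of sheaves of small rank.

\begin{lemma}\label{Upper.Lemma}
\textnormal{(i)} If $N$ is a line bundle of degree $\tau\ge0$, then
\[ h^0(N)-1\ \le\ \tau(\tau+2\delta)^{n-1}\cdot v. \]
\textnormal{(ii)} If $G$ is a slope semistable torsion-free sheaf of rank two and degree $\tau\ge0$, then
\[ h^0(G)\ \le\ 2\big(\tfrac\tau2+\delta\big)^n\cdot v. \]
\end{lemma}

We postpone the proofs, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{ThmA}]
\textit{Step 1.} We begin by checking that
\begin{equation}\label{lambda}
\lambda\ >\ 2^{1-n}(1+4\delta)^n .
\end{equation}
Lemma \ref{Lower.Lemma}, applied to $D\in|L|$, gives $\lambda\ge\rho^n$. Since $c\ge3$ and $\delta\le\frac1{100}$, we have $2\rho/(1+4\delta)>1.26>2^{1/3}$. This proves \eqref{lambda} for $n\ge3$.

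If $n=2$, then Kodaira vanishing and Riemann--Roch give
\[ \lambda\ =\ 1-\frac{K_X\cdot L}{L^2}-\frac{2\,(1-\chi(\OO_X))}{L^2}\ \ge\ \frac23-\frac{2\,(1-\chi(\OO_X))}{L^2}. \]
When $\chi(\OO_X)<0$, the surface $X$ is ruled over a curve of genus $g=1-\chi(\OO_X)$. A smooth member of $|L|$ has canonical degree at most $2L^2$, and it covers this curve with degree at least $m$. So $g-1\le L^2/m$ by the Hurwitz formula. Thus in all cases $\lambda\ge\frac23-\frac2m-\frac2{m^2}$, and \eqref{lambda} follows because $m\ge1600$.

\smallskip
\textit{Step 2.} Next we show that if $D$ is an effective divisor of degree $0<t<1$, then
\begin{equation}\label{rankone}
h^0(L-D)-1\ <\ \lambda(1-t)\,v .
\end{equation}
Suppose not. Then Lemma \ref{Upper.Lemma}(i) gives $\lambda\le(1-t+2\delta)^{n-1}$. At the same time $h^0(L)-h^0(L-D)\le\lambda tv$, so by Lemma \ref{Lower.Lemma} and convexity
\[ \lambda t\ \ge\ n\int_0^t(\rho-s)_+^{n-1}\,ds\ \ge\ nt\,\big(\rho-\tfrac t2\big)^{n-1}. \]
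Combining the two estimates, we find that
\[ n^{1/(n-1)}\big(\rho-\tfrac t2\big)\ \le\ 1-t+2\delta. \]
As $n^{1/(n-1)}\le2$, this contradicts \eqref{rho}.

\smallskip
\textit{Step 3.} Let $G$ be a globally generated torsion-free sheaf of rank $r\ge1$. If $r\ge2$, then a general section of $G$ has no zeroes in codimension one, so it spans a saturated subsheaf $\OO_X\subseteq G$. Repeating this, we obtain for each $0\le j<r$ an exact sequence
\begin{equation}\label{general.sections}
0\lra\OO_X^{\oplus j}\lra G\lra G_j\lra0
\end{equation}
in which $G_j$ is torsion-free and globally generated, with the same determinant as $G$. Taking $j=r-1$ gives the standard inequality $h^0(G)-r\le h^0(\det G)-1$. In view of Lemma \ref{Upper.Lemma}(i) and \eqref{lambda}, it follows that
\begin{equation}\label{small}
h^0(G)-\rk G\ \le\ \lambda v\cdot\deg G\qquad\text{if }\ \deg G\le\tfrac12,
\end{equation}
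and that the inequality is strict unless $\deg G=0$.

\smallskip
\textit{Step 4.} Consider now a non-zero subspace $W\subseteq H^0(L)$, and a torsion-free quotient $G$ of $W\otimes\OO_X$ through which the evaluation map $W\otimes\OO_X\to L$ factors. Then $W$ injects into $H^0(G)$. We claim that if $\tau=\deg G\le1$, then
\begin{equation}\label{claim}
\dim W-\rk G\ \le\ \lambda v\tau ,
\end{equation}
and that equality can hold only if $\tau=0$, or if $\rk G=1$ and $W=H^0(L)$.

The proof is by induction on $r=\rk G$. By \eqref{small} we may assume that $\tau>\frac12$. If $r=1$, then $G\to L$ is injective, so $G^{**}=L-D$ for an effective divisor $D$. The claim is clear if $D=0$, and otherwise it follows from \eqref{rankone}.

Suppose that $r\ge2$, and form the rank two quotient $G_{r-2}$ in \eqref{general.sections}. If it is semistable, then by Lemma \ref{Upper.Lemma}(ii) and \eqref{lambda},
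\[ \dim W-r\ \le\ h^0(G_{r-2})\ \le\ 2\big(\tfrac\tau2\big)^n(1+4\delta)^n\,v\ <\ \lambda v\tau . \]
If it is not, then $G$ has a torsion-free quotient $Q$ of rank one with $\deg Q<\frac12$. Set
\[ W'\ =\ \ker\big(W\lra H^0(Q)\big)\ \subsetneq\ W. \]
Let $G'\subseteq G$ be the subsheaf generated by $W'$, and let $Q'$ be the quotient of $G/G'$ by its torsion. Then $Q'$ is globally generated and maps onto $Q$, and
\[ \rk G'+\rk Q'=r,\qquad \deg G'+\deg Q'\le\tau . \]
The space $W/W'$ injects into both $H^0(Q')$ and $H^0(Q)$. Apply \eqref{small} to $Q'$ if $\deg Q'\le\frac12$, and to $Q$ otherwise. Either way,
\[ \dim W/W'-\rk Q'\ \le\ \lambda v\cdot\deg Q', \tag{*} \]
with strict inequality unless $\deg Q'=0$. On the other hand $\rk G'<r$ and $W'\ne H^0(L)$. So by induction (or trivially, if $W'=0$),
\[ \dim W'-\rk G'\ \le\ \lambda v\cdot\deg G', \tag{**} \]
with strict inequality unless $\deg G'=0$. Since $\tau>0$, adding (*) and (**) yields \eqref{claim} with strict inequality. This proves the claim.

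\smallskip
\textit{Step 5.} Finally, suppose that $M_L$ is not stable. Then there is a saturated subsheaf $S\subseteq M_L$ with $0<\rk S<\rk M_L$ and $\mu(S)\ge\mu(M_L)$. The quotient $G=(H^0(L)\otimes\OO_X)/S$ is an extension of $L$ by $M_L/S$, so it is torsion-free of rank at least two. Its degree $\tau=-\deg S$ satisfies
\[ \tau\ \le\ \frac{\rk S}{\rk M_L}\ =\ \frac{h^0(L)-\rk G}{\lambda v}\ <\ 1. \]
Hence equality holds in \eqref{claim} for $W=H^0(L)$. As $\rk G\ge2$ this forces $\tau=0$, and then $\rk S=0$, a contradiction.
\end{proof}

We turn to the lemmas. The proof of the first combines the differentiation argument of \cite{EKL} with a count of jets along a Seshadri exceptional curve, in the spirit of Nakamaye \cite{Nak}. A related passage from general points to divisors appears in \cite[\S13]{Xu}.

\begin{proof}[Proof of Lemma \ref{Seshadri.Lemma}]
We use two results from \cite{EKL}.
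\begin{itemize}
\item[(a)] \cite[Theorem 3.1]{EKL}. If a nef line bundle on an irreducible projective variety has degree at least $(r\alpha)^r$ on every subvariety of dimension $r\ge 1$, then its Seshadri constant at a very general point is at least $\alpha$.
\item[(b)] \cite[Proposition 2.3]{EKL}. Let $T$ be a smooth irreducible affine variety, and let $Z\subseteq \mathcal C\subseteq X\times T$ be irreducible subvarieties, with $\mathcal C$ dominating $X$. Let $B$ be a line bundle on $X$. If a divisor in $|\mathrm{pr}_1^*B|$ has multiplicity at least $j$ along $Z$ and multiplicity $b$ along $\mathcal C$, then some divisor in the same series has multiplicity at least $j-b$ along $Z$ and does not contain $\mathcal C$.
\end{itemize}

Put $\alpha=m/n$ and $\eps=n/\delta=\alpha/(2n)$. Let $E$ be a prime divisor, and assume that $\eps(L;x)<\eps$ for every $x\in E$. The pairs consisting of an integral curve $C$ and a point $x$ with $L\cdot C<\eps\cdot\mult_xC$ fall into countably many families. Hence there exist a smooth irreducible affine variety $T$, a dominant morphism $T\to E$, written $t\mapsto x_t$, and a flat family $\mathcal C\subseteq X\times T$ of integral curves with
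\[ L\cdot C_t\ <\ \eps\cdot\mult_{x_t}C_t . \]
By (a), applied on $E$, a very general $C_t$ is not contained in $E$. The closure of the image of $\mathcal C$ in $X$ is therefore an irreducible variety that strictly contains $E$, so $\mathcal C$ dominates $X$.

We claim that for very general $t$, and for all $k,j\ge1$:
\begin{equation}\label{propagate}
s\in H^0\big(kL\otimes\frakm_{x_t}^j\big)\quad\Longrightarrow\quad\mult_{C_t}(s)\ \ge\ j-k\eps .
\end{equation}
It suffices to treat one pair $(k,j)$. After shrinking $T$, the spaces in question form a vector bundle on $T$, and each $s\neq 0$ extends to a section of this bundle. That section defines a divisor in $|\mathrm{pr}_1^*(kL)|$ with multiplicity at least $j$ along the graph $Z$ of $t\mapsto x_t$. Let $b$ be its multiplicity along $\mathcal C$. Intersecting the divisor supplied by (b) with a general curve $C_u$ of the family, we get
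\[ kL\cdot C_u\ \ge\ (j-b)\cdot\mult_{x_u}C_u. \]
Thus $b\ge j-k\eps$, and \eqref{propagate} follows since $\mult_{C_t}(s)\ge b$.

Now take a very general point $(y,t)\in\mathcal C$. Then $C_t$ is smooth at $y$, say with local equations $z_2=\dots=z_n=0$, and $\eps(L;y)\ge\alpha$ by (a). Fix $0<\sigma<\alpha/2$. For $k\gg0$ the bundle $kL$ generates $\lfloor2\sigma k\rfloor$-jets at $y$ \cite[Theorem 5.1.17]{Laz}. So vanishing to order at least $\sigma k$ along $C_t$ imposes at least as many conditions on $H^0(kL)$ as there are monomials $z^a$ with
\[ a_1+\dots+a_n\le2\sigma k\qquad\text{and}\qquad a_2+\dots+a_n<\sigma k. \]
Their number is $(n+1)(\sigma k)^n/n!+O(k^{n-1})$. By \eqref{propagate}, these conditions all follow from vanishing to order $\lceil(\sigma+\eps)k\rceil$ at the single point $x_t$. Therefore $(\sigma+\eps)^n\ge(n+1)\sigma^n$. Letting $\sigma\to\alpha/2$ we arrive at $(1+\frac1n)^n\ge n+1$, which is false for $n\ge2$.
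\end{proof}

\begin{proof}[Proof of Lemmas \ref{Lower.Lemma} and \ref{Upper.Lemma}]
The three inequalities have a common set-up. In Lemma \ref{Upper.Lemma}(i) we may assume that $N=\OO_X(D)$ for an effective divisor $D$, and in (ii) we put $D=0$. Using Lemma \ref{Seshadri.Lemma}, choose a non-empty finite set $\Sigma\subseteq X$ meeting every irreducible component of $D$, such that $\eps(L;x)\ge n/\delta$ for all $x\in\Sigma$.

Fix rational numbers $\delta'>\delta$ and $\kappa>1/c$ with $\rho'=1-\kappa-\delta'>0$. At the end we will let $\delta'\to\delta$ and $\kappa\to1/c$. There are integers $a,s>0$ with $s/a>n/\delta'$ such that $aL$ generates $s$-jets at each point of $\Sigma$. Since $\kappa L-K_X$ is ample, we can also write $\kappa=a_0/b_0$ in such a way that $a_0L-b_0K_X$ is globally generated.

Spread out all these data over a finitely generated $\ZZ$-algebra, and pass to a general geometric closed fibre, of characteristic $p$. The properties just listed are preserved, as are the ampleness of $L$, the intersection numbers, and the dimensions $h^0$ that occur in the two lemmas. The components of $D$ remain irreducible, and $G$ remains torsion-free and semistable \cite{Mar}. We may take $p$ as large as we like. From now on we work on this fibre, keeping the same notation.

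Let $q$ be a power of $p$, and let $F:X\to X$ be the $q$-th power Frobenius map. If $B$ is a line bundle, then $F_*B$ is locally free of rank $q^n$, with fibre $B\otimes\OO_X/\frakm_x^{[q]}$ at $x$. Hence $F_*B$ is globally generated at $x$ as soon as $B$ generates $n(q-1)$-jets there. Now $jaL$ generates $js$-jets at each point of $\Sigma$ for every $j\ge 1$, and $\delta's/a>n$. Consequently, for any fixed divisor $P$ and all $q\gg0$:
\begin{equation}\label{generated}
\text{$F_*\OO_X(P+kL)$ is globally generated at each $x\in\Sigma$, for all $k\ge\delta'q$.}
\end{equation}

We will apply this through the following remark. Let $U$ and $U'$ be vector bundles of the same rank such that $\mathcal Hom(U,U')$ is globally generated at each point of $\Sigma$. Then a general homomorphism $U\to U'$ is an isomorphism at every point of $\Sigma$, and hence at the generic points of $X$ and of $D$. As $D$ has no embedded points, the map $U|_D\to U'|_D$ is injective. Therefore
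\begin{equation}\label{compare}
h^0(U)-h^0\big(U(-D)\big)\ \le\ h^0(U')-h^0\big(U'(-D)\big).
\end{equation}

We also need Langer's form of the Le Potier--Simpson estimate \cite[Theorem 3.3]{La2}, which is valid in any characteristic. In our normalization it implies that there is a constant $C$, depending only on the fibre $(X,L)$, such that every torsion-free sheaf $\mathcal E$ of rank at most two satisfies
\begin{equation}\label{LPS}
h^0(\mathcal E)\ \le\ \rk\mathcal E\cdot\big(\mu_{\max}(\mathcal E)+C\big)_+^n\cdot v .
\end{equation}

\smallskip
\textit{Lemma \ref{Lower.Lemma}.} Put $k=\lfloor\rho'q\rfloor$. By duality for the finite map $F$,
\[ \mathcal Hom\big(F_*\OO_X(kL),\,L\big)\ =\ F_*\OO_X\big((1-q)K_X+(q-k)L\big). \]
Write $q-1=ub_0+w$ with $0\le w<b_0$. Then
\[ (1-q)K_X+(q-k)L\ =\ u\,(a_0L-b_0K_X)-wK_X+(q-k-ua_0)L . \]
The first term on the right is globally generated, the second takes finitely many values, and $q-k-ua_0\ge\delta'q$. So by \eqref{generated} we may apply \eqref{compare}, for $q\gg0$, to $U=F_*\OO_X(kL)$ and $U'=L^{\oplus q^n}$. This gives
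\[ h^0(kL)-h^0(kL-qD)\ \le\ q^n\big(h^0(L)-h^0(L-D)\big). \]
Divide by $q^n$ and let $q\to\infty$. Using asymptotic Riemann--Roch for the first term and \eqref{LPS} for the second, we get
\[ \big((\rho')^n-(\rho'-t)_+^n\big)\,v\ \le\ h^0(L)-h^0(L-D). \]
The lemma follows on letting $\rho'\to\rho$.

\smallskip
\textit{Lemma \ref{Upper.Lemma}}(i). Now put $k=\lceil\delta'q\rceil$. By \eqref{generated} we may apply \eqref{compare} to $U=N^{\oplus q^n}$ and $U'=N\otimes F_*\OO_X(kL)$, which gives
\[ q^n\big(h^0(N)-1\big)\ \le\ h^0(qN+kL)-h^0(kL). \]
Passing to the limit as before, we find that
\[ h^0(N)-1\ \le\ \big((\tau+\delta)^n-\delta^n\big)\,v\ =\ \tau v\sum_{j=0}^{n-1}\binom nj\tau^{n-1-j}\delta^j . \]
It remains to observe that $\binom nj\le(j+1)\binom{n-1}j\le2^j\binom{n-1}j$ for $0\le j\le n-1$.

\smallskip
\textit{Lemma \ref{Upper.Lemma}}(ii). With the same $k$, \eqref{generated} provides a generically bijective map $\OO_X^{\oplus q^n}\to F_*\OO_X(kL)$. It remains injective after tensoring with the torsion-free sheaf $G$, so
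\[ q^n\,h^0(G)\ \le\ h^0\big(F^*G\otimes\OO_X(kL)\big). \]
Here $F^*G$ is torsion-free, since $F$ is flat. Fix an ample divisor $H$ such that $T_X(H)$ is globally generated; this can be done before spreading out, so that $\deg H$ is independent of $p$. As $G$ is semistable of rank two, \cite[Corollary 2.5]{La1} gives
\[ \mu_{\max}(F^*G)\ \le\ q\Big(\frac\tau2+\frac{\deg H}{p-1}\Big). \]
Applying \eqref{LPS} and letting $q\to\infty$, we obtain
\[ h^0(G)\ \le\ 2\Big(\frac\tau2+\frac{\deg H}{p-1}+\delta'\Big)^n v. \]
Finally let $p\to\infty$ and $\delta'\to\delta$.
\end{proof}

\section{Complements}

Here we construct the examples announced in the Introduction, and then list some questions that they suggest.

\subsection{Unstable Adjoint Syzygy Bundles}
The idea is to find a divisor $D\subseteq X$ along which $L$ is close to $cK_D$, although $K_X$ is negligible compared to $L$ on $X$ as a whole.

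\begin{proof}[Proof of Proposition \ref{PropC}]
Let $C$ be a smooth curve of genus $g\ge2$. Put $S=C^{n-1}$, and let $P$ be the external product of line bundles of degree one on the factors. Consider the bundle of one-dimensional quotients
\[ \pi:X=\PP(\OO_S\oplus P)\lra S, \]
with tautological class $\xi$. Then $\xi$ is nef, $\xi+\pi^*P$ is ample, and $K_X=\pi^*(K_S+P)-2\xi$. For an integer $b\gg0$ set $A=b\xi+\pi^*P$. This divisor is ample, and
\[ L\ =\ cK_X+dA\ =\ a\xi+\pi^*L_0, \]
where $a=db-2c$ and $L_0=cK_S+(c+d)P$. The bundle $L_0$ is an external product of line bundles of degree
\[ \ell\ =\ c(2g-2)+c+d\ \ge\ 2g+1 . \]
Thus $\pi_*L=\bigoplus_{j=0}^a\OO_S(L_0+jP)$ is a sum of very ample line bundles. It follows that $L$ is very ample, and that
\[ h^0(L)\ =\ \sum_{j=0}^a(\ell+j-g+1)^{n-1}. \]

Let $D\in|\xi-\pi^*P|$ be the section corresponding to the quotient $\OO_S$, so that $L|_D=L_0$. The bundle $L-D$ is globally generated, and $H^0(L-D)$ consists of the summands with $j\ge1$. Comparing slopes, we see that $\mu(M_{L-D})>\mu(M_L)$ if and only if
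\begin{equation}\label{example}
\frac{h^0(L)-h^0(L-D)}{L^{n-1}\cdot D}\ <\ \frac{h^0(L)-1}{L^n}.
\end{equation}
The left-hand side does not depend on $b$: it equals
\[ \frac1{(n-1)!}\Big(1-\frac{g-1}\ell\Big)^{n-1}. \]
As $g\to\infty$ the fraction $(g-1)/\ell$ tends to $\frac1{2c}$, and the hypothesis $c<\gamma_n/2$ means that $(1-\frac1{2c})^{n-1}<\frac1n$. So we can fix $g$ for which the left-hand side of \eqref{example} is less than $1/n!$.

Now let $b\to\infty$. Then $h^0(L)\sim a^n/n$ and $L^n\sim(n-1)!\,a^n$, so the right-hand side of \eqref{example} tends to $1/n!$. Hence for $b\gg0$ the sub-bundle $M_{L-D}\subseteq M_L$ is destabilizing.
\end{proof}

\subsection{Some Open Problems}
The construction just given is exactly borderline for $n=2$ and $c=1$, which is the setting of \cite[Problem 2.4]{ELM}.

\begin{problem}
Is there an absolute constant $d_0$ such that $M_L$ is $L$-stable whenever $X$ is a smooth complex surface and $L=K_X+dA+N$, with $A$ ample, $N$ nef and $d\ge d_0$?
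\end{problem}

\noi By Corollary \ref{CorB} the answer is affirmative for $3K_X+dA+N$.

Although the estimates on sections were obtained in characteristic $p$, the proof of Theorem \ref{ThmA} uses characteristic zero in an essential way, notably in Lemma \ref{Seshadri.Lemma}.

\begin{problem}
Does Corollary \ref{CorB}(ii) hold in positive characteristic, with some bound on $d$ depending only on $n$?
\end{problem}

The gap between Theorem \ref{ThmA} and Proposition \ref{PropC} has a visible source. The bundle $F_*\OO_X$ has average first Chern class close to $\frac12K_X$, whereas the embedding used in Lemma \ref{Lower.Lemma} costs a full copy of $K_X$. We therefore expect that the examples give the right constant.

\begin{conjecture}
Let $c_n$ be the least positive integer $c$ for which Theorem \ref{ThmA} holds in dimension $n$, with some constant in place of $m(n,c)$. Then $c_n\sim n/(2\log n)$ as $n\to\infty$.
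\end{conjecture}

\end{document}
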